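\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prob}[equation]{Problem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}

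\title[Quantization for singular Lagrangian fibrations]{Strict deformation quantization for Lagrangian fibrations with singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamashita constructed a strict deformation quantization acting on the Bohr--Sommerfeld Hilbert spaces of a Lagrangian fiber bundle. We extend it across singular fibers, for all almost toric fibrations in dimension four, including those on K3 surfaces, and for all locally toric fibrations in any dimension. The extension induces a star product which is smooth across the singular fibers. On closed manifolds we identify it, to all orders over the regular part, with the Berezin--Toeplitz quantization of any compatible almost complex structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper constructs strict deformation quantizations on the Hilbert spaces that geometric quantization attaches to a Lagrangian fibration with singular fibers.

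\subsection{Deformation quantizations and real polarizations}
Let $(X^{2n},\omega)$ be a symplectic manifold with a prequantum line bundle $(L,\nabla)$, so that $\nabla^2=-\ii\omega$. We use the sign conventions and the following definition of \cite{Y}.

\begin{defn}\label{def_sdq}
A \emph{strict deformation quantization} on Hilbert spaces $\HH_k$, $k\in\N$, is a sequence of adjoint-preserving linear maps $Q^k\colon C_c^\infty(X)\to\mathbb B(\HH_k)$ such that, for all $f,g\in C_c^\infty(X)$,
\[
\|Q^k(f)\|\to\|f\|_{C^0},\qquad \Bigl\|[Q^k(f),Q^k(g)]+\frac{\ii}{k}Q^k(\{f,g\})\Bigr\|=O(k^{-2}).
\]
\end{defn}

Let $\mu\colon X\to B$ be a proper Lagrangian fibration with connected fibers $X_b$, singular over $\Delta\subset B$. Put $B^\circ=B\setminus\Delta$ and $X^\circ=\mu^{-1}(B^\circ)$. Let $B_k$ be the set of \emph{$k$-Bohr--Sommerfeld points}, that is, of all $b\in B$, regular or singular, for which $L^k|_{X_b}$ has trivial holonomy. The quantum Hilbert space is the orthogonal sum of the lines of parallel sections,
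\[
\HH_k=\bigoplus_{b\in B_k}H^0(X_b;L^k).
\]
(The half-densities used in \cite{Y} are trivialized by the Haar measure of the fibers.)

When $\Delta=\emptyset$, the main theorem of Yamashita \cite[Theorem 3.34]{Y} gives a strict deformation quantization $\phi^k$ on $\HH_k$, whose matrix entries are fiberwise Fourier coefficients. When $\Delta\ne\emptyset$, this construction defines $\phi^k(f)$ for $f\in C_c^\infty(X^\circ)$ only; we let it act by zero on the summands over $\Delta$. Singular fibers are often forced by topology, for instance on a closed manifold with nonzero Euler characteristic. This leads to the following case of \cite[Problem 1.4]{Y}.

\begin{prob}\label{prob}
Extend $\phi^k$ across the singular fibers to a strict deformation quantization of $X$ on $\HH_k$.
\end{prob}

\subsection{The results}
We call $\mu$ \emph{admissible} if it is locally toric, or if $n=2$ and it is almost toric in the sense of \cite{S}; see Definition \ref{def_adm}. A fiber may contain any number of focus-focus points, and $X$ need not be compact.

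\begin{thm}\label{thm_main}
Let $\mu$ be admissible, and let $\Sigma$ be any closed subset of $B$ disjoint from $\Delta$. There is a strict deformation quantization $Q^k\colon C_c^\infty(X)\to\mathbb B(\HH_k)$ with the following properties.
\begin{enumerate}
\item $Q^k(f)=\phi^k(f)$ if $f$ is supported in $\mu^{-1}(\Sigma)$, and $\|Q^k(f)-\phi^k(f)\|=O(k^{-1})$ for every $f\in C_c^\infty(X^\circ)$.
\item If $h\in C_c(B)$ and $\mu^*h$ is smooth, then $\|Q^k(\mu^*h)-h\|\to0$, where $h$ acts on $H^0(X_b;L^k)$ by the scalar $h(b)$.
\item There is a star product $\sum_jk^{-j}C_j$, whose bidifferential operators $C_j$ are smooth on all of $X$, such that for all $f,g\in C_c^\infty(X)$ and all $l$,
\[
\Bigl\|Q^k(f)Q^k(g)-\sum_{j=0}^lk^{-j}Q^k(C_j(f,g))\Bigr\|=O(k^{-l-1}).
\]
\end{enumerate}
\end{thm}

The case $\Delta=\emptyset$, $\Sigma=B$ is Yamashita's theorem. In general the equality in (1) cannot hold on all of $C_c^\infty(X^\circ)$ together with (3); see Remark \ref{rem_sharp}.

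For closed $X$ and a compatible almost complex structure $J$, let $T^k$ be the Berezin--Toeplitz quantization and $\KK_k$ its Hilbert space (Fact \ref{fact_BT}). In the K\"ahler case $\KK_k=H^0(X;L^k)$ for large $k$.

\begin{thm}\label{thm_BT}
Let $X$ be closed, $\mu$ admissible and $J$ arbitrary. There are differential operators $D_j$ on $X^\circ$ with $D_0=1$, and unitaries $U_k\colon\HH_k\to\KK_k$ for large $k$, such that
\begin{equation}\label{eq_BT}
\Bigl\|U_k^*T^k(f)U_k-\sum_{j=0}^lk^{-j}\phi^k(D_jf)\Bigr\|=O(k^{-l-1})
\end{equation}
for all $f\in C_c^\infty(X^\circ)$ and all $l$. If all singular fibers are of focus-focus type, one can also arrange that $\|U_k^*T^k(\mu^*h)U_k-h\|\to0$ for every $h\in C(B)$.
\end{thm}

This applies, for example, to a polarized K3 surface with a special Lagrangian fibration whose singular fibers have Kodaira type $I_\nu$. It also strengthens \cite[Theorem 5.13]{Y}, which compares the two quantizations at leading order on abelian varieties.

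For closed $X$ and \emph{arbitrary} singular fibers, Theorem \ref{thm_general} shows that \eqref{eq_BT} and parts (1) and (3) of Theorem \ref{thm_main} hold whenever $\dim\HH_k$ is the Riemann--Roch number. This covers the Gelfand--Cetlin systems. We do not prove (2) in that generality, and we obtain no rate of convergence in (2).

\subsection{Earlier work}
The closest result on Problem \ref{prob} is due to Leung and Yau, who treated symplectic tori \cite{LY1} and then compact toric manifolds, with a half-form correction \cite{LY2}. In the toric case their star product is singular along the toric divisors, and their norm estimate is for states supported over a relatively compact subset of the open polytope. Compact toric manifolds can also be quantized by groupoids \cite{Ca}, or by writing Toeplitz operators in the monomial basis. Nodal fibers appear in the work of Suen and Yau \cite{SY} on $A_n$-resolutions, which quantizes holomorphic functions. To our knowledge, Problem \ref{prob} had not been solved in the presence of focus-focus fibers.

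Much more is known about the Hilbert spaces alone. The equality of $\#B_k$ with the Riemann--Roch number is proved in \cite{A,HKY} for fiber bundles and in \cite{FFY} for locally toric four-manifolds. For K3 surfaces see \cite{T} and the spectral convergence theorem of Hattori \cite{H}. We recover this equality, but do not claim it as new. The sheaf-theoretic quantization of \cite{MPS} assigns different spaces to singular fibers.

\subsection{A motivation for the construction}
Toeplitz operators are insensitive to the singularities of $\mu$, so we transport them to $\HH_k$. A regular Bohr--Sommerfeld fiber defines a Lagrangian state, as in Borthwick--Paul--Uribe \cite{BPU}, Charles \cite{Ch} and Ioos \cite{I}. We show that the matrix of a Toeplitz operator between these states is one of Yamashita's operators, and that the states are complete over the regular part. The proof uses operator-valued symbols, a device familiar from adiabatic theory \cite{PST}.

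Near a focus-focus fiber a finite-dimensional space is left over, and we need its exact dimension. It carries a circle action. Away from the identity we compute its character to leading order, in the manner of Atiyah--Bott \cite{AB} and Duistermaat--Heckman \cite{DH}. Since the character has integer coefficients, Jensen's formula turns this approximation into an equality.

\subsection{Outline of the paper}
Section \ref{sec_prelim} collects the results we use. Section \ref{sec_constr} embeds $\HH_k$ into $L^2(X;L^k)$. Theorem \ref{thm_main} is proved in Section \ref{sec_star}, and Theorem \ref{thm_BT} in Section \ref{sec_BT}. Two elementary lemmas are proved in the Appendix.

\subsection{Notations}
\begin{itemize}
\item $T^n=(\R/2\pi\Z)^n$ and $\eps=k^{-1/2}$. For $F\subset B$ we write $X_F=\mu^{-1}(F)$. The measure on $X$ is $\omega^n/n!$.
\item Bounded Borel functions on $B$, such as indicator functions $1_F$, act by multiplication on $\HH_k$ and on $L^2(X;L^k)$. We often omit $\mu^*$.
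\item An operator means a sequence of operators between these spaces, and the index $k$ is usually omitted. A quantity is \emph{negligible} if it is $O(k^{-M})$ for every $M$. We write $A\equiv A'$ if $\|A-A'\|$ is negligible.
\item $A\sim\sum k^{-j}A_j$ denotes an asymptotic expansion in operator norm. Linear maps are applied to formal series in $k^{-1}$ term by term.
\item $A$ is \emph{controlled} if $\|A\|=O(1)$ and $A=1_FA1_F$ for a compact $F$ independent of $k$. It is \emph{local} if $1_FA1_{F'}\equiv0$ for all disjoint closed $F,F'\subset B$.
\end{itemize}

\section{Preliminaries}\label{sec_prelim}

\subsection{Singular Lagrangian fibrations}
A \emph{singular Lagrangian fibration} is a proper continuous surjection $\mu\colon X\to B$ with connected fibers onto a locally compact metrizable space, which is a Lagrangian fiber bundle over the complement of a closed set $\Delta$.

A \emph{toric chart} identifies $\mu$, over an open set $V\subset B$, with the restriction of the standard moment map
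\[
x\colon\C^d\times(\R\times T^1)^{n-d}\to[0,\infty)^d\times\R^{n-d}
\]
over a convex open set. Here $\omega=\sum dx_j\wedge d\theta_j$, and $z_j=\sqrt{2x_j}\,e^{\ii\theta_j}$ for $j\le d$. Two prequantum bundles on $X_V$ differ by a flat bundle, which is determined by its holonomy along the last $n-d$ circles. After translating the last $n-d$ coordinates we may therefore assume, and always do, that $L$ is trivialized with connection form $-\ii\sum x_jd\theta_j$. Then $B_k\cap V=k^{-1}\Z^n\cap V$. The $T^n$-actions of two charts agree on overlaps up to automorphisms of $T^n$.

Charts with $d=0$ are called \emph{regular}. They cover $B^\circ$ by the Arnold--Liouville theorem. We choose a unit vector $\psi_b\in H^0(X_b;L^k)$ for each $b\in B_k$. When computing in a regular chart we take $\psi_b=(2\pi)^{-n/2}e^{\ii k\langle b,\theta\rangle}$.

\begin{defn}\label{def_adm}
The fibration is \emph{admissible} if $\Delta=\Delta_e\sqcup\Delta_f$, where:
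\begin{enumerate}
\item $B\setminus\Delta_f$ is covered by toric charts, in which $\Delta_e$ is the boundary;
\item $\Delta_f$ is empty unless $n=2$. Each $\delta\in\Delta_f$ is isolated in $\Delta$. Near $X_\delta$ the map $\mu$ is a smooth map to a surface, and it has $\nu\ge1$ critical points on $X_\delta$, all nondegenerate of focus-focus type.
\end{enumerate}
\end{defn}

\begin{fact}[\cite{Z}; see \cite{VW} for Eliasson's normal form]\label{fact_ff}
Let $\delta\in\Delta_f$. Then $X_\delta$ is a cycle of $\nu$ Lagrangian spheres (an immersed sphere if $\nu=1$). There are coordinates $(u,v)$ centered at $\delta$ such that $u$ generates a fiber-preserving circle action near $X_\delta$, free away from the critical points. Each critical point is the center of Darboux coordinates $(z_1,z_2)\in\C^2$ in which $u=(|z_1|^2-|z_2|^2)/2$ and $(u,v)$ differs from $(u,\operatorname{Im}z_1z_2)$ by a local diffeomorphism of $\R^2$.
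\end{fact}

\subsection{Sequences of operators}

\begin{lem}\label{lem_elem}
\begin{enumerate}
\item Products of controlled local operators are local.
\item If $A$ is controlled and local and $h\in C_c(B)$, then $\|hA-Ah\|\to0$.
\item \emph{(Diagonal choice.)} Suppose that $e_j(l,k)\ge0$ and $\lim_l\limsup_ke_j(l,k)=0$ for every $j\in\N$. Then there is a sequence $l(k)\to\infty$ with $e_j(l(k),k)\to0$ for every $j$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), insert $1_G+1_{B\setminus G}$ between the factors, where $G\supset F'$ is open and $\overline G\cap F=\emptyset$.

For (2), let $h$ be real, put $h_\eta=\eta\lfloor h/\eta\rfloor$, and let $F_j=\{h_\eta=j\eta\}$. By locality,
\[
h_\eta A-Ah_\eta\equiv\eta\sum_j\bigl(1_{F_{j+1}}A1_{F_j}-1_{F_j}A1_{F_{j+1}}\bigr).
\]
Hence $\limsup\|hA-Ah\|\le4\eta\sup_k\|A\|$ for every $\eta>0$.

For (3), choose increasing $k_l$ such that $e_j(l,k)\le\limsup_{k'}e_j(l,k')+1/l$ for $j\le l$ and $k\ge k_l$. Put $l(k)=l$ for $k_l\le k<k_{l+1}$.
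\end{proof}

If $E$ is controlled and self-adjoint and $E^2\equiv E$, then $E$ differs negligibly from its spectral projection for $[1/2,\infty)$. Projections that differ negligibly have the same rank for large $k$.

\subsection{Yamashita's quantization}
In a regular chart write $f=\sum_mf_m(x)e^{\ii\langle m,\theta\rangle}$, and define the matrix
\begin{equation}\label{eq_phi0}
\phi_0(f)_{bc}=f_m\bigl(\tfrac{b+c}2\bigr),\qquad m=k(b-c).
\end{equation}
The global map $\phi=\phi^k$ depends on a torus-invariant horizontal distribution on $X^\circ$ and an open cover of $B^\circ$. We fix any such data as in \cite[Section 3.2]{Y}.

\begin{fact}[{\cite[Definition 3.22, Lemma 3.25 with (3.32), Theorem 4.7]{Y}}]\label{fact_Y}
The map $\phi$ is linear and adjoint-preserving, and $\phi(h)=h$ for $h\in C_c^\infty(B^\circ)$. The entry $\phi(f)_{bc}$ vanishes unless $b$ and $c$ lie in a common chart of the cover. In that case
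\[
\phi(f)_{bc}=e^{\ii k\Phi(\frac{b+c}2,\,b-c)}\phi_0(f)_{bc},
\]
where $\Phi(x,y)=O(|y|^3)$ is real, smooth and independent of $f$ and $k$. There is a star product $\star$ on $C^\infty(X^\circ)[[k^{-1}]]$ with $\phi(f)\phi(g)\sim\phi(f\star g)$ for $f,g\in C_c^\infty(X^\circ)$.
\end{fact}

The cover is locally finite with relatively compact members, and the $f_m$ decay rapidly. So $\phi(f)$ is controlled and local, and $\phi(f)1_F\equiv0$ if $F$ is closed and disjoint from $\mu(\supp f)$. Expanding $e^{\ii k\Phi(x,m/k)}$ in $k^{-1}$ gives coefficients polynomial in $m$. Thus, in a chart,
\begin{equation}\label{eq_E}
\phi(f)\sim\phi_0(\mathcal Ef),\qquad\mathcal E=1+\sum_{j\ge2}k^{-j}\mathcal E_j(x,\partial_\theta).
\end{equation}
Since $\phi_0$ induces the Moyal product \cite[Proposition 3.12]{Y}, the product $\star$ commutes with translations in $\theta$. It also satisfies $\overline{f\star g}=\bar g\star\bar f$, and it is the ordinary product on functions of $x$.

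A matrix $A$ indexed by $B_k\cap B^\circ$ has \emph{symbol} $\sigma\in C^\infty(X^\circ)[[k^{-1}]]$ if $1_KA1_K\sim1_K\phi(\rho\sigma)1_K$ whenever $K\subset B^\circ$ is compact and $\rho\in C_c^\infty(B^\circ)$ equals $1$ near $K$. Because $\#(B_k\cap K)=O(k^n)$, it suffices to check this expansion uniformly on the entries. By induction on the order, the entries $A_{c+m/k,c}$ with $c$ in an open subset of a chart determine $\sigma_m$ there, and $\sigma_m=0$ if they are negligible. In particular, symbols found in different charts agree.

\subsection{Berezin--Toeplitz quantization}
Let $J$ be a compatible almost complex structure, and give $X$ the metric $\omega(\cdot,J\cdot)$.

\begin{fact}[\cite{GU,MM1,MM2,ILMM,K}]\label{fact_BT}
Let $X$ be closed.
\begin{enumerate}
\item The spectrum of $\nabla^*\nabla-nk$ on $L^2(X;L^k)$ lies in $[-c,c]\cup[2k-c,\infty)$, with $c$ independent of $k$ and uniform on compact families of $J$. Let $\Pi$ be the spectral projection for $[-c,c]$ and $\KK_k$ its range. For large $k$,
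\[
\dim\KK_k=RR_k:=\int_Xe^{k\omega/2\pi}\operatorname{Td}(X),
\]
and $\KK_k=H^0(X;L^k)$ if $J$ is integrable.
\item The operators $T(f)=\Pi f\Pi$ form a strict deformation quantization, and $T(f)T(g)\sim T(f\star_Tg)$ for a star product $\star_T$ on $X$.
\item The kernel of $T(f)$ is negligible away from the diagonal. Near the diagonal, after parallel transport along geodesics from $q$, it has the expansion
\[
T(f)(\exp_qZ,q)\sim\Bigl(\frac k{2\pi}\Bigr)^ne^{-k|Z|^2/4}\sum_{j\ge0}\eps^jP_{j,q}(f)(Z/\eps).
\]
This means that for each $M$, all long enough partial sums have error $O(k^{-M})$, uniformly. Here $P_{j,q}(f)$ is a polynomial with the parity of $j$, and $P_{0,q}(f)=f(q)$. Its coefficients are differential operators applied to $f$, determined by the germ of $(\omega,J)$ at $q$.
\end{enumerate}
\end{fact}

For (2) and (3) see \cite[Sections 1--3]{ILMM}, and for the locality of the coefficients see \cite[Section 1]{MM2}. By (3), a local isomorphism of the data $(\omega,J,L,\nabla)$ preserves the kernel of $\Pi$ up to a negligible error, uniformly on compact sets and for compact families of isomorphisms. We call this property \emph{naturality}. It allows us to drop compactness.

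\begin{lem}\label{lem_Pi}
For any $X$ and $J$ there is a properly supported smooth Hermitian kernel $\Pi$ with the following properties. For compact $F\subset B$, the operator $\Pi1_F$ is controlled, local and of rank $O(k^n)$. The kernel of $\Pi^2-\Pi$ is negligible on compact sets. The operators $T(f)=\Pi f\Pi$ satisfy Fact \ref{fact_BT}(2) for compactly supported functions, and Fact \ref{fact_BT}(3) on compact sets.
\end{lem}
\begin{proof}
Take a locally finite cover by small Darboux balls. Embed each ball, with its prequantum bundle, in $\C P^n$, and extend $J$ after shrinking the ball slightly. By naturality the resulting kernels $\Pi_j$ agree on overlaps up to negligible errors. Let $\Pi$ be the Hermitian part of $\sum\beta_j\Pi_j\beta_j'$, where $\{\beta_j\}$ is a partition of unity and $\beta_j'$ is a cutoff in the $j$-th ball equal to $1$ near $\supp\beta_j$.

All assertions except the limit of the norms now follow from Fact \ref{fact_BT} by splitting functions into pieces with small support. From $1_F\Pi^21_F\equiv1_F\Pi1_F$ we get $\|\Pi1_F\|\le1+o(1)$, so $\limsup\|T(f)\|\le\|f\|_{C^0}$. The lower bound follows from $T(f)T(\beta)=T(f\beta)+O(k^{-1})$, where $0\le\beta\le1$ is supported in one ball and equals $1$ at a maximum of $|f|$.
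\end{proof}

For closed $X$ we always take for $\Pi$ the projection of Fact \ref{fact_BT}. The following change of variables is carried out in the Appendix.

\begin{lem}\label{lem_darboux}
In Darboux coordinates, let $\tau(p,q)$ be the parallel transport of $L^k$ along the segment from $q$ to $p$. In the sense of Fact \ref{fact_BT}(3),
\[
T(f)(p,q)\sim k^n\tau(p,q)\sum_{j\ge0}\eps^j\alpha_j(f)\Bigl(\frac{p+q}2,\frac{p-q}\eps\Bigr).
\]
Here $\alpha_0(f)(p,\zeta)=(2\pi)^{-n}f(p)e^{-|\zeta|_p^2/4}$. Each $\alpha_j(f)$ is $e^{-|\zeta|_p^2/4}$ times a polynomial in $\zeta$ with the parity of $j$, whose coefficients are differential operators applied to $f$.
\end{lem}

\section{The construction}\label{sec_constr}

\subsection{The model case}
Let $X=\R^n\times T^n$. Define a unitary map $\FF$ from $L^2(X)$ to $\ell^2(k^{-1}\Z^n;L^2(\R^n))$ by
\[
(\FF s)_b(y)=\eps^{n/2}\int_{T^n}\overline{\psi_b(\theta)}\,s(b+\eps y,\theta)\,d\theta .
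\]
Let $(Rs)_b=(\FF s)_b(0)$. Thus $R$ restricts a section to the Bohr--Sommerfeld fibers and takes its parallel part. Its formal adjoint $R^*$ sends $\psi_b$ to the measure $\eps^{n/2}\psi_b\,d\theta$ on $X_b$.

Formula \eqref{eq_phi0} makes sense for smooth compactly supported $\sigma$ with values in the bounded operators between two Hilbert spaces. Splitting a block matrix into its diagonals, as in \cite[Lemma 3.2]{Y}, gives
\begin{equation}\label{eq_schur}
\|A\|\le\sum_m\sup_c\|A_{c+m/k,c}\|.
\end{equation}
The $m$-th diagonal of $\phi_0(\sigma)\phi_0(\sigma')$, at the midpoint $x$, is the sum of $\sigma_{m'}(x+\frac{m''}{2k})\sigma'_{m''}(x-\frac{m'}{2k})$ over $m'+m''=m$. So \eqref{eq_schur} and the mean value theorem give
\begin{equation}\label{eq_prod}
\|\phi_0(\sigma)\|=O(1),\qquad\phi_0(\sigma)\phi_0(\sigma')=\phi_0(\sigma\sigma')+O(k^{-1}).
\end{equation}

Let $\alpha(p,\zeta)$ be smooth, compactly supported in $p\in X$ and Schwartz in $\zeta=(\xi,\eta)\in\R^{2n}$. For $p=(x,\theta)$ and $q=(x',\theta')$ we have $\tau(p,q)=e^{\ii k\langle x+x',\theta-\theta'\rangle/2}$. Regard sections as functions on $\R^{2n}$ periodic in $\theta$, and put
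\begin{align*}
(\Op(\alpha)s)(p)&=k^n\int_{\R^{2n}}\tau(p,q)\,\alpha\Bigl(\frac{p+q}2,\frac{p-q}\eps\Bigr)s(q)\,dq,\\
\tilde\alpha(p;\xi,y)&=\int_{\R^n}e^{\ii\langle y,\eta\rangle}\alpha(p,\xi,\eta)\,d\eta .
\end{align*}
Let $\sigma_\alpha(p)$ be the operator on $L^2(\R^n)$ with kernel $\tilde\alpha(p;y-y',\frac{y+y'}2)$. Let $\sigma^0_\alpha(p)\in L^2(\R^n)$ be this kernel at $y'=0$.

\begin{lem}\label{lem_model}
The $(b,c)$ block of $\FF\Op(\alpha)\FF^{-1}$ has the kernel
\begin{equation}\label{eq_block}
\tilde\alpha_m\bigl(\tfrac{b+c}2+\eps\bar y;\ y-y'+\eps m,\ \bar y\bigr),\qquad m=k(b-c),\quad\bar y=\tfrac{y+y'}2,
\end{equation}
where $\tilde\alpha_m$ is the $m$-th Fourier coefficient in $\theta$. In operator norm,
\[
\FF\Op(\alpha)\FF^{-1}=\phi_0(\sigma_\alpha)+O(\eps),\qquad\FF\Op(\alpha)R^*=\phi_0(\sigma_\alpha^0)+O(\eps).
\]
\end{lem}
\begin{proof}
Substitute $x=b+\eps y$, $x'=c+\eps y'$, $\theta=\bar\theta+\eps\eta/2$ and $\theta'=\bar\theta-\eps\eta/2$. The Jacobian $\eps^{2n}$ cancels $k^n$, and the total phase is
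\[
-k\langle b,\theta\rangle+k\langle c,\theta'\rangle+\tfrac k2\langle x+x',\theta-\theta'\rangle=-\langle m,\bar\theta\rangle+\langle\bar y,\eta\rangle .
\]
This gives \eqref{eq_block}. Setting $y'=0$ gives the blocks of $\FF\Op(\alpha)R^*$. Deleting the terms $\eps\bar y$ and $\eps m$ changes \eqref{eq_block} by $O(\eps(1+|m|+|y|+|y'|)^{-M})$ for every $M$. Now apply \eqref{eq_schur}.
\end{proof}

A compatible metric has the form
\[
|\zeta|_p^2=\langle\xi,\Omega_2\xi\rangle+\langle\eta-\Omega_1\xi,\Omega_2^{-1}(\eta-\Omega_1\xi)\rangle,
\]
where $\Omega=\Omega_1+\ii\Omega_2$ is a function of $p$ with values in the Siegel upper half space. Consider the unit vector
\[
\gamma_p(y)=\pi^{-n/4}(\det\Omega_2)^{1/4}e^{\ii\langle y,\Omega y\rangle/2},
\]
and put $a(p)=\gamma_p(0)^2>0$. For $\alpha=\alpha_0(f)$, a Gaussian integral gives
\[
\tilde\alpha(p;\xi,y)=f(p)a(p)\exp\bigl(-\tfrac14\langle\xi,\Omega_2\xi\rangle+\ii\langle y,\Omega_1\xi\rangle-\langle y,\Omega_2y\rangle\bigr).
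\]
Therefore $\sigma_\alpha(p)$ has rank at most one:
\begin{equation}\label{eq_rankone}
\sigma_{\alpha_0(f)}=f\,\gamma\gamma^*,\qquad\sigma^0_{\alpha_0(f)}=f\sqrt a\,\gamma .
\end{equation}

\subsection{The regular part}
In this subsection $\mu$ is any singular Lagrangian fibration and $J$ is arbitrary. For $b\in B_k\cap B^\circ$ define the Lagrangian state
\[
S\psi_b=\Pi R^*\psi_b=k^{-n/4}\int_{X_b}\Pi(\cdot,q)\psi_b(q)\,d\theta .
\]

\begin{prop}\label{prop_S}
\begin{enumerate}
\item $S1_K$ is controlled and local for compact $K\subset B^\circ$.
\item For $f\in C^\infty(X)$, the matrix $S^*fS$ has a symbol $\mathcal Af=\sum k^{-j}\mathcal A_jf$. The $\mathcal A_j$ are real differential operators on $X^\circ$, and $\mathcal A_0f=af$.
\item $S\phi(\chi/a)S^*=T(\chi)+O(\eps)$ for $\chi\in C_c^\infty(B^\circ)$.
\end{enumerate}
\end{prop}
\begin{proof}
Locality in (1), and the negligibility of the entries in (2) with $b$ and $c$ far apart, follow from the decay of the kernels off the diagonal. So we may work in a regular chart, with $f$ and $\chi$ supported in it. By Lemma \ref{lem_darboux}, $T(f)$ may be replaced by a long partial sum of $\sum\eps^j\Op(\alpha_j(f))$, also in products with $R$ and $R^*$.

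Let $\rho$ be a real cutoff in the chart equal to $1$ near $K$. Then $S1_K\equiv T(\rho)R^*1_K$. Lemma \ref{lem_model} and \eqref{eq_rankone} give
\[
\FF\,T(\rho)R^*=\phi_0(\rho\sqrt a\,\gamma)+O(\eps).
\]
This proves (1). Now let $K$ be a neighborhood of $\supp\chi$. By \eqref{eq_E} and \eqref{eq_prod}, modulo $O(\eps)$,
\[
\FF S\phi(\chi/a)S^*\FF^{-1}=\phi_0\bigl(\rho\sqrt a\,\gamma\cdot(\chi/a)\cdot\rho\sqrt a\,\gamma^*\bigr)=\phi_0(\chi\gamma\gamma^*)=\FF\,T(\chi)\FF^{-1}.
\]
This proves (3).

For (2), note that $S^*fS=RT(f)R^*$. Set $y=y'=0$ in \eqref{eq_block} and expand in $\eps m$. The remainders are uniformly small because of the rapid decay in $m$. The entries of $S^*fS$ thus have the expansion of those of $\phi_0(\mathcal A'f)$, where
\[
\mathcal A'f=\sum_{j,\beta}\frac{\eps^{j+|\beta|}}{\beta!}(-\ii\partial_\theta)^\beta\int(\partial_\xi^\beta\alpha_j(f))(\cdot,0,\eta)\,d\eta .
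\]
Terms with $j+|\beta|$ odd vanish by parity, and the leading term is $af$. Put $\mathcal A=\mathcal E^{-1}\mathcal A'$. By uniqueness of symbols, $\mathcal A$ is globally defined, and it is real because $(S^*fS)^*=S^*\bar fS$.
\end{proof}

We now orthonormalize the states. There is a unique real series $r=\sum k^{-j}r_j$ on $X^\circ$ with $r_0=a^{-1/2}$ and $r\star\mathcal A1\star r=1$. Indeed, the equation at order $j$ expresses $2ar_0r_j$ as a real function of the earlier terms. Put
\[
Df=\sum_jk^{-j}D_jf:=r\star\mathcal Af\star r .
\]
The $D_j$ are real differential operators on $X^\circ$, with $D_0=1$ and $D1=1$.

For compact $K\subset B^\circ$ take a real $\rho\in C_c^\infty(B^\circ)$ equal to $1$ near $K$. A diagonal choice among partial sums gives a self-adjoint controlled $\Lambda\sim\phi(\rho r)$. Define
\[
W_K=S\Lambda1_K .
\]
Up to negligible errors, $W_K$ is independent of $\rho$ and $\Lambda$, and depends on $J$ only through its restriction to a neighborhood of $X_K$.

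\begin{prop}\label{prop_W}
The operator $W_K$ is controlled and local, and it satisfies:
\begin{enumerate}
\item[(W1)] $W_K^*W_K\equiv1_K$, $\Pi W_K\equiv W_K$, and $W_{K'}1_K\equiv W_K$ for $K\subset K'$;
\item[(W2)] $W_K^*fW_K\sim1_K\phi(\rho Df)1_K$ for $f\in C^\infty(X)$;
\item[(W3)] $W_KW_K^*1_F\equiv\Pi1_F$ for compact $F\subset\Int K$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\Lambda S^*fS\Lambda\sim\phi(\rho r\star\mathcal Af\star\rho r)$, and this symbol equals $Df$ near $X_K$. This gives (W2) and, for $f=1$, the first part of (W1). The rest of (W1) follows from Lemma \ref{lem_Pi} and the independence of $\rho$.

For (W3) put $E=\Pi-W_KW_K^*$. It is local, and $EW_K\equiv0$. Over compact sets, $E^2\equiv E\equiv E\Pi$. Take $\chi\in C_c^\infty(\Int K)$ equal to $1$ near $F$. Since $\Lambda\chi\Lambda=\phi(\chi/a)+O(k^{-1})$, Proposition \ref{prop_S}(3) gives $T(\chi)=W_K\chi W_K^*+O(\eps)$. Therefore
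\[
E\chi E\equiv ET(\chi)E=O(\eps).
\]
By locality $E1_F\equiv\chi E1_F$, and so $E1_F\equiv(E\chi E)E1_F$. For large $k$ the norm of $E\chi E$ is at most $1/2$. Hence $E1_F\equiv0$.
\end{proof}

\subsection{Elliptic fibers}
For the rest of this section $\mu$ is admissible.

\begin{prop}\label{prop_ell}
Suppose that $J$ is invariant under the local torus actions over an open set $G\subset B\setminus\Delta_f$. There are sections $w_b$, for $b\in B_k\cap G$, with the following property. For compact $C\subset G$, the operator $Y_C=\sum_{b\in B_k\cap C}w_b\psi_b^*$ is controlled and local, and satisfies (W1) and (W3). If $C\subset B^\circ$, then $Y_C\equiv W_C$.
\end{prop}
\begin{proof}
Embed a small toric chart $V\subset G$, with its prequantum bundle, in the toric manifold $X'=(\C P^1)^n$ with polytope $P=[0,l]^d\times[-l,l]^{n-d}$, where $l$ is a large integer. After shrinking $V$, extend $J$ to an invariant compatible structure on $X'$. Let $\Pi'$ and $\KK_k'$ be as in Fact \ref{fact_BT}.

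Join this structure to the standard one through invariant compatible structures. The spectral gap persists along the path, so the representation $\KK_k'$ of $T^n$ does not change for large $k$. It therefore has an orthonormal basis $\{w_b'\}$, indexed by $P\cap k^{-1}\Z^n$, with
\begin{equation}\label{eq_weight}
\nabla_{\partial/\partial\theta_j}w_b'=\ii k(b_j-x_j)w_b',\qquad j=1,\dots,n.
\end{equation}
Since $\|\nabla w_b'\|^2=O(k)$, we get $\|(x-b)w_b'\|=O(\eps)$. Fix $\eta>0$, and put $F=\{|x-b|\ge2\eta\}$ and $F'=\{|x-b|\le\eta\}$. Then $\|1_{F'}w_b'\|\ge1/2$ for large $k$. The projection onto a weight space commutes with $1_F$, so
\[
\|1_Fw_b'\|\,\|1_{F'}w_b'\|\le\|1_F\Pi'1_{F'}\|.
\]
Thus $w_b'$ is negligible outside any fixed neighborhood of $X_b$, uniformly in $b$.

For $b$ in a compact subset of $V$, cut off $w_b'$ by a function on $V$ and regard it as a section $w_b$ on $X$. Up to negligible errors, these sections are orthonormal. By naturality they also satisfy
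\begin{equation}\label{eq_complete}
\Pi w_b\equiv w_b,\qquad\Pi1_F\equiv\sum_bw_bw_b^*1_F,
\end{equation}
where $F\subset V$ is compact and $b$ runs over the lattice points in any compact neighborhood of $F$ in $V$.

Condition \eqref{eq_weight} does not depend on the chart. So sections $w_b$ and $w_c$ from two charts have negligible inner product if $b\ne c$: either $b$ and $c$ are far apart, or the weights differ. By \eqref{eq_complete}, two sections for the same $b$ then agree up to a phase and a negligible error. Choose one of them for each $b$, using a locally finite cover of $G$ by compact subsets of charts. This gives (W1) and (W3).

For regular $b$, fix the phase by $(Rw_b)_b\ge0$. By \eqref{eq_weight} we have $(Rw_c')_b=0$ for $c\ne b$, so $S\psi_b\equiv(Rw_b)_b\,w_b$. The off-diagonal entries of $S^*S$ over $G\cap B^\circ$ are thus negligible. It follows that $\mathcal A1$, and hence $r$, depends only on $x$ there. So $W_C\psi_b$ is a nonnegative multiple of $w_b$ up to a negligible error. Comparing norms gives $W_C\psi_b\equiv w_b$, uniformly in $b$.
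\end{proof}

\subsection{Focus-focus fibers}
Let $\delta\in\Delta_f$. In the coordinates of Fact \ref{fact_ff}, take a small closed square $N$ centered at $\delta$, and an open square $N'\ni\delta$ with $\overline{N'}\subset\Int N$. Fix $\chi\in C_c^\infty(\Int N)$ with $\chi\ge0$ and $\chi=1$ near $\overline{N'}$.

Let $\xi_u$ generate the circle action. The operator $\nabla_{\xi_u}+\ii ku$ generates a lift of the flow to $L^k$. At time $2\pi$ the lift preserves $\nabla$ and covers the identity, so it is a constant. This constant is $1$, as one sees at a fixed point. We obtain a representation $\varrho(t)$, $t\in U(1)$, on sections over a neighborhood of $N$, and $\varrho(t)\psi_b=t^{ku(b)}\psi_b$. In particular $ku(b)\in\Z$ for $b\in B_k\cap N$, and $N\setminus\{\delta\}$ is covered by regular charts with $x_1=u$.

The following lattice sum is computed in the Appendix.

\begin{lem}\label{lem_sum}
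We have $\#(B_k\cap N')=O(k^2)$. Uniformly for $t$ in compact subsets of $U(1)\setminus\{1\}$, the difference
\[
\sum_{b\in B_k}\chi(b)\,t^{ku(b)}-\frac{\nu}{|1-t|^2}
\]
is negligible.
\end{lem}

Let $K\subset B^\circ\setminus N'$ be a compact set such that $K\cup N'$ is a neighborhood of $N$. Put
\[
E=\Pi-W_KW_K^*,\qquad E_\delta=1_NE1_N .
\]
By (W3), $E$ is negligible over compact subsets of $N\setminus\overline{N'}$. With locality, this gives
\begin{equation}\label{eq_Edelta}
E_\delta\equiv\chi E\equiv1_NE\equiv E1_N,\qquad E_\delta^2\equiv E_\delta .
\end{equation}
So $E_\delta$ differs negligibly from a projection. Denote the rank of that projection by $\rk_k(N',J)$. It is $O(k^2)$. For large $k$ it is independent of $K$ and depends on $J$ only near $X_N$.

\begin{prop}\label{prop_ff}
If $J$ is invariant under the circle action near $X_N$, then $\rk_k(N',J)=\#(B_k\cap N')$ for all large $k$.
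\end{prop}
\begin{proof}
\emph{Step 1: a character.} By naturality, $\varrho(t)$ commutes with $\Pi$ near $X_N$ up to negligible errors, uniformly in $t$. Hence $\varrho(t)S\psi_b\equiv t^{ku(b)}S\psi_b$, and $(S^*S)_{bc}$ is negligible unless $u(b)=u(c)$. So $\mathcal A1$ and $r$ are invariant under the circle, and
\begin{equation}\label{eq_equiv}
\varrho(t)W_K\psi_b\equiv t^{ku(b)}W_K\psi_b
\end{equation}
uniformly for $b\in K$ near $N$. Thus $E_\delta$ differs negligibly from its average under conjugation by $\varrho$. A spectral projection of this average is an invariant projection $\bar E\equiv E_\delta$. Define
\[
p_k(t)=\tr(\varrho(t)\bar E)-\sum_{b\in B_k\cap N'}t^{ku(b)} .
\]
This is a Laurent polynomial with integer coefficients, and $|p_k|=O(k^2)$ on $U(1)$. We must show that $p_k(1)=0$.

\emph{Step 2: the regular contribution.} Let $t$ range over a compact subset of $U(1)\setminus\{1\}$. All the operators involved have rank $O(k^2)$, so negligible errors have negligible traces. By \eqref{eq_Edelta} and \eqref{eq_equiv}, up to such errors,
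\[
\tr(\varrho(t)\bar E)=\tr(\varrho(t)\chi\Pi)-\sum_{b\in B_k\cap N\setminus N'}t^{ku(b)}\,(W_K^*\chi W_K)_{bb}.
\]
By (W2), the diagonal entry has the expansion $\chi(b)+\sum_{j\ge1}k^{-j}\beta_j(b)$, where $\beta_j$ is the fiberwise average of $D_j\chi$. Since $D_j1=0$ for $j\ge1$, the function $\beta_j$ is smooth with compact support in $\Int N\setminus\overline{N'}$. Split it among charts with $x_1=u$ and sum by parts repeatedly in $x_1$. This shows that $\sum_b\beta_j(b)t^{ku(b)}$ is negligible. By Lemma \ref{lem_sum}, up to a negligible error,
\begin{equation}\label{eq_pk}
p_k(t)=\tr(\varrho(t)\chi\Pi)-\frac\nu{|1-t|^2}.
\end{equation}

\emph{Step 3: the fixed points.} The trace in \eqref{eq_pk} is an integral of the kernel of $\Pi$ over the pairs $(tq,q)$. Only small neighborhoods of the $\nu$ fixed points contribute. At a fixed point, diagonalize the unitary action on the tangent space. This gives Darboux coordinates in which the metric at the origin is standard and the action is $(tz_1,t^{-1}z_2)$.

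In the radial trivialization of $L$ we have $\varrho(t)s(q)=s(tq)$ and $\tau(p,q)=\exp(\frac{\ii k}2\operatorname{Im}\sum_jp_j\bar q_j)$. Since $|1-t|^2=2(1-\operatorname{Re}t)$, the leading term in Lemma \ref{lem_darboux} contributes
\[
\Bigl(\frac k{2\pi}\Bigr)^2\int_{\C^2}\exp\Bigl(-\frac k2(1-t)|z_1|^2-\frac k2(1-t^{-1})|z_2|^2\Bigr)=\frac1{|1-t|^2}.
\]
The other terms contribute $O(\eps)$. Hence $p_k(t)=O(k^{-1/2})$, uniformly on compact subsets of $U(1)\setminus\{1\}$.

\emph{Step 4: integrality.} Give $U(1)$ its Haar probability measure. Use the bound $O(k^2)$ on an arc of measure $1/10$ centered at $1$, and the bound $O(k^{-1/2})$ elsewhere. If $p_k\ne0$, then
\[
\int_{U(1)}\log|p_k|\le\Bigl(\frac2{10}-\frac9{20}\Bigr)\log k+O(1).
\]
By Jensen's formula the left side is at least the logarithm of the absolute value of the leading coefficient of $p_k$, which is nonnegative. So $p_k=0$ for large $k$.
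\end{proof}

\subsection{The general case}
Choose squares $N_\delta$, $\delta\in\Delta_f$, and an open neighborhood $G$ of $\Delta_e$, so that they have pairwise disjoint and locally finite closed neighborhoods. Choose $J$ invariant under the circle near each $X_{N_\delta}$, and under the local tori over $G$. To obtain such a $J$, patch invariant metrics with a partition of unity on $B$ and apply the polar decomposition to $\omega$.

\begin{thm}\label{thm_U}
For this $J$ there is an operator $U\colon\HH_k\to L^2(X;L^k)$ such that:
\begin{enumerate}
\item[(U1)] $\|U\|\le1+o(1)$ and $\Pi U\equiv U$; for compact $F\subset B$, we have $U^*U1_F\equiv1_F$ and $UU^*1_F\equiv\Pi1_F$;
\item[(U2)] $U1_K\equiv W_K$ for every compact $K\subset B^\circ$;
\item[(U3)] $\|hU-Uh\|\to0$ for every $h\in C_c(B)$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix a closed neighborhood $G'\subset G$ of $\Delta_e$. For compact $C\subset B\setminus\Delta_f$ put
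\[
\widetilde W_C=Y_{C\cap G'}+W_{\overline{C\setminus G'}}\,1_{C\setminus G'} .
\]
By Proposition \ref{prop_ell}, this local operator agrees with $Y$ over compact subsets of $G$ and with $W$ over compact subsets of $B^\circ$, up to negligible errors. Properties (W1) and (W3) can be checked locally on $B$, so $\widetilde W_C$ has them.

Exhaust $B$ by the interiors of compact sets $C_l$, such that each $N_\delta$ either lies in $\Int C_l$ or misses $C_l$. Take open squares $N_{\delta,l}'$ shrinking to $\delta$ as $l\to\infty$, and put $C_l'=C_l\setminus\bigcup_\delta N_{\delta,l}'$. Fix $l$. By Proposition \ref{prop_ff}, for large $k$ and each $\delta\in\Delta_f\cap C_l$ there is a partial isometry $I_\delta$ into $L^2(X_{N_\delta};L^k)$ with
\[
I_\delta^*I_\delta=1_{N_{\delta,l}'},\qquad I_\delta I_\delta^*\equiv E_\delta .
\]
Put $U^{(l)}=\widetilde W_{C_l'}+\sum_\delta I_\delta$. By \eqref{eq_Edelta}, $E_\delta\widetilde W_{C_l'}\equiv0$ and $\Pi E_\delta\equiv E_\delta$. Therefore
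\[
U^{(l)*}U^{(l)}\equiv1_{C_l},\qquad\Pi U^{(l)}\equiv U^{(l)},\qquad U^{(l)}U^{(l)*}1_F\equiv\Pi1_F
\]
for compact $F\subset\Int C_l$. The last relation follows from \eqref{eq_Edelta} over the $N_\delta$ and from (W3) elsewhere. Moreover $U^{(l)}1_K\equiv W_K$ as soon as $K\subset C_l'$.

Both $I_\delta$ and its adjoint are negligible outside any neighborhood of $\overline{N_{\delta,l}'}$. With Lemma \ref{lem_elem}(2), this gives
\[
\limsup_k\|hU^{(l)}-U^{(l)}h\|\le2\sum_\delta\sup_{N_{\delta,l}'}|h-h(\delta)|.
\]
Only finitely many $N_\delta$ meet $\supp h$, so the right side tends to $0$ as $l\to\infty$.

Given the bound on $\|U\|$, it suffices to check (U1)--(U3) for countably many $F$, $K$ and $h$. So Lemma \ref{lem_elem}(3) yields $U_k=U_k^{(l(k))}$ with all three properties.
\end{proof}

\section{Star products}\label{sec_star}
We now pull back the Toeplitz operators by $U$ and correct them so that they match $\phi$. Put $\widehat T(f)=U^*fU$ for $f\in C_c^\infty(X)$.

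\begin{prop}\label{prop_That}
Let $\mu$ be any singular Lagrangian fibration, and let $U$ satisfy (U1) and (U2). Then $\widehat T$ is a strict deformation quantization on $\HH_k$, and $\widehat T(f)\widehat T(g)\sim\widehat T(f\star_Tg)$. For $f\in C_c^\infty(X^\circ)$ we have $\widehat T(f)\sim\phi(Df)$.
\end{prop}
\begin{proof}
By (U1),
\[
\widehat T(f)\equiv U^*T(f)U,\qquad U\widehat T(f)U^*\equiv T(f),
\]
and
\[
\widehat T(f)\widehat T(g)\equiv U^*f\Pi gU\equiv U^*T(f)T(g)U.
\]
So the first two assertions follow from Lemma \ref{lem_Pi}.

Let $f$ be supported over a compact $F\subset\Int K$, with $K\subset B^\circ$ compact. By (W3), (U1) and (U2),
\[
U^*1_F\equiv U^*\Pi1_F\equiv U^*W_KW_K^*1_F\equiv U^*U1_KW_K^*1_F\equiv W_K^*1_F .
\]
Hence $\widehat T(f)\equiv W_K^*fW_K$, and (W2) gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $U$ from Theorem \ref{thm_U}. Choose real smooth functions $\rho_0,\rho_1$ on $B^\circ$ whose supports are closed in $B$, with $\rho_0=1$ on $\Sigma$ and $\rho_1=1$ near $\supp\rho_0$. The series
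\[
D'=1+\rho_1(D^{-1}-1)=1+\sum_{j\ge1}k^{-j}D_j'
\]
consists of real differential operators that are smooth on all of $X$, and $D'1=1$.

We first realize $D'$ by real linear maps $\mathcal D_k$ on $C_c^\infty(X)$, such that $\mathcal D_kf$ has the expansion $D'f$ in the $C^0$ norm for each $f$. By a locally finite partition of unity, it suffices to treat functions supported in a fixed compact subset of a coordinate cube. Let $\beta$ be a real cutoff in the cube equal to $1$ near that subset. Let $f^{j,k}$ be the Fourier series of $f$ on the cube, truncated at frequency $k^{\kappa_j}$. For small enough $\kappa_j>0$,
\[
\|\beta D_j'f^{j,k}\|_{C^0}\le c_jk^{1/2}\|f\|_{C^0}.
\]
Choose $j(k)\to\infty$ with $c_j\le k^{1/2}$ for $1\le j\le j(k)$, and put
\[
\mathcal D_kf=f+\sum_{j=1}^{j(k)}k^{-j}\beta D_j'f^{j,k}.
\]
The terms with $j>M$ sum to $O(k^{-M})$. For fixed $j$, the difference $f^{j,k}-f$ is negligible with all its derivatives. This gives the expansion.

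Put $\widetilde Q(f)=\widehat T(\mathcal D_kf)$. Since $\|\widehat T(g)\|\le\|U\|^2\|g\|_{C^0}$, we have $\widetilde Q(f)\sim\widehat T(D'f)$. By Proposition \ref{prop_That}, $\widetilde Q$ satisfies (3) for the star product
\[
f*g=D'^{-1}(D'f\star_TD'g).
\]
Its first-order term differs from that of $\star_T$ by an expression symmetric in $f$ and $g$. So $\widetilde Q$ is a strict deformation quantization.

Next, $D'(\rho_0f)=D^{-1}(\rho_0f)$. Proposition \ref{prop_That} therefore gives $\widetilde Q(\rho_0f)\equiv\phi(\rho_0f)$. Define
\[
Q^k(f)=\phi^k(\rho_0f)+\widetilde Q^k((1-\rho_0)f).
\]
Then $Q(f)\equiv\widetilde Q(f)$, so $Q$ is a strict deformation quantization satisfying (3). If $f$ is supported over $\Sigma$, then $Q(f)=\phi(f)$. For every $f$ we have $Q(f)=\widehat T(f)+O(k^{-1})$, which gives the rest of (1). Finally, (U3) and (U1) give
\[
Q(\mu^*h)=U^*hU+O(k^{-1})=U^*Uh+o(1)=h+o(1),
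\]
which is (2).
\end{proof}

\begin{rem}\label{rem_sharp}
One cannot take $\Sigma=B^\circ$ in general, because $\star$ need not extend smoothly to $X$. Let $X=\C$, with $z=\sqrt{2x}\,e^{\ii\theta}$. At the midpoint $x$, the nonzero entry of $\phi_0(z)^2$ is
\[
2\sqrt{x^2-\tfrac1{4k^2}}=2x-\frac1{4k^2x}+O(k^{-4}).
\]
The phases in Fact \ref{fact_Y} change only the imaginary part of the $k^{-2}$ coefficient. So for every horizontal distribution, the $k^{-2}$ coefficient of $z\star z$ has modulus at least $1/(4x)$, which is unbounded at the singular fiber.
\end{rem}

\section{The relation with Berezin--Toeplitz quantization}\label{sec_BT}
In this section $X$ is closed and $J$ is any compatible almost complex structure.

\subsection{Arbitrary singular fibers}
Here the singular fibers may contribute any Hilbert space $\mathcal S_k$, which we regard as lying over $\Delta$.

\begin{thm}\label{thm_general}
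Let $\mu$ be any singular Lagrangian fibration on a closed $X$, and let
\[
\HH_k=\mathcal S_k\oplus\bigoplus_{b\in B_k\cap B^\circ}H^0(X_b;L^k).
\]
Suppose that $\dim\HH_k=RR_k$ for large $k$. Then there are unitaries $U_k\colon\HH_k\to\KK_k$, for large $k$, satisfying \eqref{eq_BT}. For every compact $\Sigma\subset B^\circ$ there is a strict deformation quantization on $\HH_k$ with properties (1) and (3) of Theorem \ref{thm_main}.
\end{thm}
\begin{proof}
Exhaust $B^\circ$ by the interiors of compact sets $K_l$. By (W1), the polar part of $\Pi W_{K_l}$ is an isometry $1_{K_l}\HH_k\to\KK_k$ for large $k$, and it differs negligibly from $W_{K_l}$. By the hypothesis it extends to a unitary $\HH_k\to\KK_k$. A diagonal choice gives unitaries satisfying (U1) and (U2). Proposition \ref{prop_That} gives \eqref{eq_BT}. The proof of Theorem \ref{thm_main} used (U3) only for property (2), so it gives the last assertion.
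\end{proof}

\begin{ex}
Consider the Gelfand--Cetlin system on an integral coadjoint orbit of a unitary group. By \cite{GS}, its regular $k$-Bohr--Sommerfeld points are the points of $k^{-1}\Z^n$ in the interior of the Gelfand--Cetlin polytope, and the number of such points in the closed polytope is $RR_k$. So Theorem \ref{thm_general} applies, with one line in $\mathcal S_k$ for each lattice point on the boundary.
\end{ex}

\subsection{Admissible fibrations}

\begin{proof}[Proof of Theorem \ref{thm_BT}]
Taking $F=B$ in Theorem \ref{thm_U} shows that $\#B_k=RR_k$ for large $k$. This equality does not involve $J$, so Theorem \ref{thm_general} gives \eqref{eq_BT} for every $J$.

Now let $\Delta=\Delta_f$. Choose squares $N_\delta'\subset N_\delta$ and put $K=B\setminus\bigcup N_\delta'$. For every compatible $J'$, (W3) and \eqref{eq_Edelta} give $\Pi\equiv W_KW_K^*+\sum_\delta E_\delta$. Taking traces and using $RR_k=\#B_k$, we find
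\[
\sum_\delta\bigl(\rk_k(N_\delta',J')-\#(B_k\cap N_\delta')\bigr)=0
\]
for large $k$. Fix $\delta$. Choose $J'$ equal to $J$ near $X_{N_\delta}$ and circle-invariant over neighborhoods of the other squares. By Proposition \ref{prop_ff} all the other terms vanish. Hence
\[
\rk_k(N_\delta',J)=\rk_k(N_\delta',J')=\#(B_k\cap N_\delta').
\]
So the conclusion of Proposition \ref{prop_ff} holds for $J$, and the proof of Theorem \ref{thm_U} applies to $J$. Replace the resulting $U$ by the polar part of $\Pi U$, which is a negligible change. We obtain a unitary satisfying (U1)--(U3). Then $U^*T(\mu^*h)U=U^*hU=h+o(1)$.
\end{proof}

\begin{rem}
If $\Delta=\emptyset$, the unitary can be chosen canonically. Take $K=B$. Then $\Lambda S^*S\Lambda\equiv1$, and $\Lambda=\phi(a^{-1/4})^2+O(k^{-1})$ is uniformly positive for large $k$. So $\Lambda\equiv(S^*S)^{-1/2}$, and \eqref{eq_BT} holds for $U=S(S^*S)^{-1/2}$.
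\end{rem}

\section{Appendix}

\subsection{A proof of Lemma \ref{lem_darboux}}
\begin{proof}
Write $p=\bar p+y/2$ and $q=\bar p-y/2$ with $y\in\R^{2n}$. Then $Z=\exp_q^{-1}p=M(\bar p,y)y$ for a smooth matrix $M$ with $M(\bar p,0)=1$. In particular $|Z|_q^2=|y|_{\bar p}^2+O(|y|^3)$. The geodesic and the segment from $q$ to $p$ enclose a symplectic area which is smooth in $(\bar p,y)$ and is $O(|y|^3)$.

Put $y=\eps\zeta$. The $j$-th term in Fact \ref{fact_BT}(3) becomes $(k/2\pi)^n\tau(p,q)e^{-|\zeta|_{\bar p}^2/4}$ times
\[
\eps^jP_{j,\bar p-\eps\zeta/2}(f)\bigl(M(\bar p,\eps\zeta)\zeta\bigr)\exp\bigl(\eps^{-2}\Psi(\bar p,\eps\zeta)\bigr),
\]
where $\Psi(\bar p,y)=O(|y|^3)$ is smooth. For $|\zeta|\ge\eps^{-1/10}$, the kernel and every term of either expansion are negligible. For $|\zeta|\le\eps^{-1/10}$, apply Taylor's formula in $\eps$. Each further power of $\eps$ brings at most three further powers of $\zeta$, so the remainder is $O(k^{-l})$ for any given $l$ once enough terms are taken. The displayed expression is unchanged under $(\eps,\zeta)\mapsto(-\eps,-\zeta)$, which gives the parity.
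\end{proof}

\subsection{A proof of Lemma \ref{lem_sum}}
\begin{proof}
Let $\ell_u$ be the vertical segment of $N$ with first coordinate $u$. It meets $B_k$ only if $ku\in\Z$. For such $u\ne0$, an action coordinate $x_2$ complementary to $x_1=u$ is defined along $\ell_u$, and $B_k\cap\ell_u=\{kx_2\in\Z\}$. We first show that the same holds on $\ell_0$, including at $\delta$.

On $\{u=0\}$ near a critical point, the fibers are $\{|z_1|=|z_2|,\ \operatorname{Im}z_1z_2=c\}$. They contain the arcs $z_1=z_2=\sqrt{s+\ii c}$, $|s|\le s_0$. As $c\to0$ from either side, these arcs converge, with their derivatives in $L^1$, to an arc in $X_\delta$ passing from one local sheet to the other. Away from the critical points $\mu$ is a submersion. So for small $v$ of a given sign we can complete the arcs to loops $\Gamma_v\subset X_{(0,v)}$ which meet each circle orbit once and converge in the same sense to a generator of $\pi_1(X_\delta)\cong\Z$. Orient them by the Hamiltonian flow of $v$.

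The spheres in $X_\delta$ are Lagrangian, so holonomy in $X_\delta$ depends only on the homotopy class. Thus the holonomy of $L$ along $\Gamma_v$ has the same limit from both sides, namely the holonomy along the generator. For $v\ne0$ it equals $e^{2\pi\ii x_2}$ for an action coordinate $x_2$. By Stokes' theorem, $2\pi\,dx_2/dv$ is, up to a fixed sign, the period of the flow of $v$ modulo the circle action. So $x_2$ can be chosen continuous and strictly monotone on all of $\ell_0$, and then $B_k\cap\ell_0=\{kx_2\in\Z\}$.

The support of $d\chi$ is a compact subset of $B^\circ$. Hence the derivatives of $\chi|_{\ell_u}$ with respect to $x_2$ are bounded in $L^1$, uniformly in $u$. For $ku\in\Z$, Poisson summation gives
\[
\sum_{b\in B_k\cap\ell_u}\chi(b)=k\lambda(u),\qquad\lambda(u):=\int_{\ell_u}\chi\,|dx_2|,
\]
up to a uniformly negligible error.

The number $(2\pi)^2\lambda(u)$ is the integral of $\chi$ over the level set of $u$ in $X$, for the quotient of the Liouville measure by $du$. Near each critical point put $a_j=|z_j|^2/2$, and subtract from $\chi$ a function $\beta(a_1+a_2)$, where $\beta$ has small support and equals $1$ near $0$. What remains is supported where $du\ne0$, so it contributes a smooth function to $\lambda$. Since $u=a_1-a_2$, each subtracted term contributes $\frac12\int_{|u|}^\infty\beta$. Therefore
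\[
\lambda(u)=-\frac\nu2|u|+\lambda_0(u),\qquad\lambda_0\in C^\infty(\R),\quad\lambda_0''\in C_c^\infty(\R).
\]
In particular $\lambda$ is bounded, which gives $\#(B_k\cap N')=O(k^2)$.

The second difference of $j\mapsto k\lambda(j/k)$ equals $k^{-1}\beta_k(j/k)$, with an extra term $-\nu$ at $j=0$. Here
\[
\beta_k(u)=\int_{-1}^1(1-|s|)\,\lambda_0''(u+s/k)\,ds
\]
is bounded in $C_c^\infty(\R)$. Since $t-2+t^{-1}=-|1-t|^2$, we get
\[
|1-t|^2\sum_{j\in\Z}k\lambda(j/k)\,t^j=\nu-k^{-1}\sum_{j\in\Z}\beta_k(j/k)\,t^j .
\]
Repeated summation by parts shows that the last sum is negligible, uniformly for $t$ away from $1$.
\end{proof}

\end{document}
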